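\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bx}{\mathbf x}
\newcommand{\be}{\mathbf e}
\newcommand{\bp}{\mathbf p}
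\newcommand{\cY}{\mathcal Y}
\newcommand{\cE}{\mathcal E}
\newcommand{\cU}{\mathcal U}
\newcommand{\cK}{\mathcal K}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\title[A martingale proof of the CLT for linear eigenvector statistics]{A martingale proof of the CLT for linear eigenvector statistics of anisotropic sample covariance matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Q=\Sigma^{1/2}XX^\top\Sigma^{1/2}$ be a sample covariance matrix with general population covariance $\Sigma$. F.~Yang proved that the statistics $\bv^\top f(Q)\bv$ have Gaussian fluctuations on the global scale and on all mesoscopic scales, and computed their covariance. We give a short proof of this theorem. Starting from the deterministic equivalent of the resolvent, we insert the samples one at a time. The resulting sequence of matrices is almost a martingale, and both the a priori bounds and the Gaussian limit are read off from its increments. No local law is assumed, and no cumulant expansion or comparison argument is needed. The proof works for Lipschitz test functions and for entries with $4+c$ moments.
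\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a real $n\times N$ matrix with independent centered entries of variance $N^{-1}$, let $\Sigma\ge0$ be deterministic, and put $Q=\Sigma^{1/2}XX^\top\Sigma^{1/2}$. When $n$ and $N$ are comparable, the eigenvalues of $Q$ follow the deformed Mar\v{c}enko--Pastur (MP) law \cite{MP}, and their linear statistics are asymptotically Gaussian \cite{BS}. The eigenvectors can be studied in the same spirit through the \emph{eigenvector empirical spectral distribution} (VESD) $F_{\bv}$. This is the spectral measure of $Q$ at a deterministic unit vector $\bv$, so that $\int f\,\dd F_{\bv}=\bv^\top f(Q)\bv$.

Bai, Miao and Pan \cite{BMP} proved a CLT for $\int f\,\dd F_{\bv}$ for analytic $f$, under an isotropy condition on $\Sigma$ and $\bv$; see also Pan and Zhou \cite{PZ}. For general $\Sigma$, the VESD is close to an anisotropic MP law that depends on $\bv$ \cite{XYY}. Yang \cite{Yang} obtained the CLT in this generality, for test functions with a H\"older continuous derivative and on every scale $N^{-1+c}\le\eta\le1$. His proof takes the anisotropic local law \cite{KY} as input. It computes all moments of the resolvent by cumulant expansions of arbitrary order, passes to test functions by the Helffer--Sj\"ostrand formula, and then weakens the moment assumption by a Green's function comparison. Related later results, such as \cite{YZ,LLW}, concern the global scale.

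We prove Yang's theorem from one martingale. If $\bx_j$ are the columns of $X$, we consider
\begin{equation}\label{flow0}
R_k=\Big(\sum_{j\le k}\Sigma^{1/2}\bx_j\bx_j^\top\Sigma^{1/2}+\frac{N-k}{N}\,b\,\Sigma-z\Big)^{-1},\qquad 0\le k\le N.
\end{equation}
The scalar $b=b(z)$ is chosen so that $R_0$ is the deterministic equivalent of the resolvent $R_N$.

An interpolation of this kind was used by Cheng and Montanari \cite{CM} for ridge regression, where $z$ is real and negative; see also the recent work \cite{Cheng} that builds on it. For complex $z$ it is a discrete version of the method of characteristics. That method, combined with a stopping time, gives local laws \cite{SW} and the mesoscopic CLT for Dyson Brownian motion \cite{HL}. Ma and Misiakiewicz \cite{MM} combine a continuous flow with a comparison step to prove the anisotropic local law. The use of the martingale CLT for $F_\bv$ goes back to \cite{BMP}, and extending a CLT to rough test functions by an a priori bound is in the spirit of \cite{Shch}. The contributions of this paper are the following.
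\begin{itemize}
\item We control \eqref{flow0} down to mesoscopic scales and show that it yields the CLT directly, centering included. The covariance is found from an algebraic identity (Lemma \ref{lem:two}).
\item The proof for test functions is self-contained, apart from Burkholder's inequality, the martingale CLT and deterministic facts about the MP equation.
\item We need only $4+c$ moments on every scale, and only Lipschitz test functions.
\end{itemize}

Section \ref{sec:main} states the results, Section \ref{sec:tools} collects elementary tools, and Section \ref{sec:overview} outlines the argument. Section \ref{sec:res} proves the CLT for resolvents, and Section \ref{sec:f} deduces the two main theorems. Section \ref{sec:out} treats a supplementary statement of \cite{Yang} about resolvents outside the spectrum. It is the only place where results on the location of the eigenvalues are quoted, and the main theorems do not depend on it.

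\medskip
\noindent\textbf{Conventions.}
We write $A\lesssim B$ or $A=O(B)$ if $|A|\le CB$ with $C$ independent of $N$, and $A\sim B$ if $A\lesssim B\lesssim A$. The operator, Hilbert--Schmidt and trace norms are $\|\cdot\|$, $\|\cdot\|_{\HS}$ and $\|\cdot\|_{\rm tr}$. For a random variable, $\|\xi\|_2=(\E|\xi|^2)^{1/2}$. An event holds \emph{with high probability} (w.h.p.) if it fails with probability $O(N^{-D})$ for every $D$. We write $\xi\prec a$ or $\xi=O_\prec(a)$ if $|\xi|\le N^ca$ w.h.p.\ for every $c>0$. Such statements are uniform in all indices. We denote by $\E_k$ the conditional expectation given $\bx_1,\dots,\bx_k$.

\section{Definitions and main results}\label{sec:main}

\subsection{The model and the limiting law}
Put $T=\Sigma^{1/2}$, $Q=TXX^\top T$ and $R(z)=(Q-z)^{-1}$. For $\im z>0$, let $m=m(z)$ be the unique solution with $\im m>0$ of
\begin{equation}\label{MP}
\frac1m=-z+\frac1N\tr\frac{\Sigma}{1+m\Sigma}.
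\end{equation}
It is the Stieltjes transform of a compactly supported probability measure $\rho$ on $[0,\infty)$ \cite{MP}. We set $m(\bar z)=\overline{m(z)}$ and
\[
\Pi(z)=-z^{-1}(1+m(z)\Sigma)^{-1},\qquad
\mathbf S=\mathbf S(\omega)=\{x+\ii y:\ \omega\le x\le\omega^{-1},\ 0<y\le\omega^{-1}\}.
\]

\begin{assumption}\label{ass}
There are constants $\tau,c_0,C_0>0$ such that the following hold.
\begin{itemize}
\item[(i)] The $x_{ij}$ are real and independent, $\E x_{ij}=0$, $\E x_{ij}^2=N^{-1}$, and $\E|\sqrt Nx_{ij}|^{4+c_0}\le C_0$.
\item[(ii)] $\tau\le n/N\le\tau^{-1}$, $0\le\Sigma\le\tau^{-1}$, and at least $\tau n$ eigenvalues of $\Sigma$ exceed $\tau$.
\item[(iii)] For every fixed $\omega>0$, we have $\|(1+m(z)\Sigma)^{-1}\|\lesssim1$ on $\mathbf S(\omega)$.
\end{itemize}
\end{assumption}

In \cite{Yang}, condition (iii) is replaced by the following stronger one, in which case we call $\Sigma$ \emph{regular}. First, $|n/N-1|\ge\tau$. Second, the edges $a$ of $\supp\rho\cap(0,\infty)$ are at distance at least $\tau$ from $0$ and from each other, and $\|(1+m(a)\Sigma)^{-1}\|\le\tau^{-1}$. Third, the density of $\rho$ is bounded below on the part of its support at any fixed distance from the edges. That regularity implies (iii) is a deterministic fact, proved in \cite[Appendix A]{KY}.

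Since $\im(zm)\ge0$, the function $\bv^\top\Pi(z)\bv$ maps the upper half-plane to itself, and it is asymptotic to $-1/z$ along the imaginary axis. It is therefore the Stieltjes transform of a probability measure $F_{c,\bv}$, the anisotropic MP law. By Lemma \ref{lem:det} below, the boundary values $m(x)=m(x+\ii0)$ are continuous on $(0,\infty)$. There $\rho$ has the density $\rho(x)=\pi^{-1}\im m(x)$, and $F_{c,\bv}$ has the density $x^{-1}\rho(x)\,\bv^\top\Sigma|1+m(x)\Sigma|^{-2}\bv$.

\subsection{Main results}
For an energy $E$ and a scale $\eta$, define
\begin{align*}
Z_{\eta,E}(\bv,f)&=\sqrt{N/\eta}\int f\Big(\frac{x-E}\eta\Big)\,\dd(F_\bv-F_{c,\bv})(x),\\
\cY_{\eta,E}(\bv,\zeta)&=\sqrt{N\eta}\;\bv^\top\big(R(E+\eta\zeta)-\Pi(E+\eta\zeta)\big)\bv .
\end{align*}
The \emph{global regime} is $(\eta,E)=(1,0)$. In the \emph{local regime}, $E>0$ is fixed and $N^{-1+c_1}\le\eta\to0$ for a constant $c_1>0$.

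Let $\kappa_4(l,k)=\E(\sqrt Nx_{lk})^4-3$ and $\kappa_l=N^{-1}\sum_k\kappa_4(l,k)$. A prime always indicates evaluation at a second pair $(z',\bv')$; for example $m'=m(z')$. Put
\[
\psi_l=\frac mz\Big(\frac{T}{1+m\Sigma}\bv\Big)_l^2,\qquad
\Phi(z,z')=\frac{m-m'}{zz'}\Big(\bv^\top\frac{\Sigma}{(1+m\Sigma)(1+m'\Sigma)}\bv'\Big)^2,
\]
and
\[
\wh\alpha(z,z')=\sum_{l=1}^n\kappa_l\psi_l\psi_l',\qquad
\wh\beta(z,z')=\frac{2\Phi(z,z')}{z-z'},\qquad \gamma=\wh\alpha+\wh\beta,
\]
with $\wh\beta$ extended by continuity to $z=z'$. For $x,x'>0$ put
\begin{gather*}
\alpha(x,x')=\sum_{l=1}^n\kappa_l\im\psi_l(x)\im\psi_l'(x'),\qquad
\chi(x)=\frac{\rho(x)}{x^2}\Big(\bv^\top\frac{\Sigma}{|1+m(x)\Sigma|^2}\bv'\Big)^2,\\
\beta(x,x')=\re\big[\Phi(x+\ii0,x'-\ii0)-\Phi(x+\ii0,x'+\ii0)\big].
\end{gather*}
Throughout, $L$ is fixed and $\bv_1,\dots,\bv_L\in\R^n$ are deterministic unit vectors, which may depend on $N$. A subscript $ij$ on a kernel means that $(\bv,\bv')=(\bv_i,\bv_j)$.

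We call a random vector $Z\in\R^L$ \emph{asymptotically normal with covariance} $\mathcal C=\mathcal C^{(N)}$ if $\mathcal C$ is bounded and $\E e^{\ii t\cdot Z}-e^{-t^\top\mathcal Ct/2}\to0$ for all $t\in\R^L$. If $\mathcal C$ converges, this means weak convergence to a centered Gaussian vector.

\begin{theorem}\label{thm:global}
Suppose that Assumption \ref{ass} holds, and let $f_1,\dots,f_L$ be real Lipschitz functions with compact support in $(0,\infty)$. Then $(Z_{1,0}(\bv_i,f_i))_{i\le L}$ is asymptotically normal with covariance
\[
\frac1{\pi^2}\iint f_i(x)f_j(x')\Big[\alpha_{ij}(x,x')+\frac{\beta_{ij}(x,x')}{x-x'}\Big]\dd x\,\dd x'+2\int f_i(x)f_j(x)\chi_{ij}(x)\,\dd x .
\]
\end{theorem}

\begin{theorem}\label{thm:local}
Suppose that Assumption \ref{ass} holds, and let $f_1,\dots,f_L$ be real Lipschitz functions with compact support in $\R$. In the local regime, $(Z_{\eta,E}(\bv_i,f_i))_{i\le L}$ is asymptotically normal with covariance $2\chi_{ij}(E)\int f_if_j$.
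\end{theorem}

For the complex variables $\cY$ we specify bilinear covariances, with no complex conjugation. Since $\overline{\cY(\bv,\zeta)}=\cY(\bv,\bar\zeta)$, these determine the covariances of the real and imaginary parts.

\begin{theorem}\label{thm:res}
Suppose that Assumption \ref{ass} holds, and fix $\zeta_1,\dots,\zeta_L\in\C\setminus\R$.
\begin{itemize}
\item[(a)] If all $\re\zeta_i>0$, then $(\cY_{1,0}(\bv_i,\zeta_i))_i$ is asymptotically normal with covariance $\gamma_{ij}(\zeta_i,\zeta_j)$.
\item[(b)] In the local regime, $(\cY_{\eta,E}(\bv_i,\zeta_i))_i$ is asymptotically normal. The covariance is $0$ if $\zeta_i,\zeta_j$ lie in the same half-plane, and $4\pi\ii\,\chi_{ij}(E)/(\zeta_i-\zeta_j)$ if $\im\zeta_i>0>\im\zeta_j$.
\item[(c)] Let $\Sigma$ be regular, and let $E>0$ be fixed with $\operatorname{dist}(E,\supp\rho)\ge\tau$. For any $0<\eta\to0$, the vector $(\eta^{-1/2}\cY_{\eta,E}(\bv_i,\zeta_i))_i$ is asymptotically real normal with covariance $\gamma_{ij}(E,E)$.
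\end{itemize}
\end{theorem}

\begin{remark}
These statements contain Theorems 2.6, 2.8, 2.10 and 2.11 of \cite{Yang}. There $\Sigma$ is regular, $f_i'$ is H\"older continuous, and the entries have more than $8/(1-\log_N\eta)$ moments, an exponent between $4$ and $8$. We will see that $|\beta(x,x')|\lesssim|x-x'|^{1/3}$. So the principal value in \cite{Yang} is an ordinary integral, and when the kernels converge as $N\to\infty$, the limit passes under the integral by dominated convergence. The formula of \cite{Yang} for (b) is to be read with $\im\zeta_i>0$.
\end{remark}

\section{Basic tools}\label{sec:tools}

\subsection{The self-consistent equation}
For $z=x+\ii y\in\mathbf S$, define
\[
b=-zm,\qquad g=N^{-1}\tr\Sigma\Pi,\qquad h=\im g .
\]
By \eqref{MP},
\begin{equation}\label{bg}
\Pi=(b\Sigma-z)^{-1},\qquad b=(1+g)^{-1},\qquad \im b=-|b|^2h\le0 .
\end{equation}
Let $M=m\Sigma(1+m\Sigma)^{-1}$ and $\theta=\theta(z,z')=1-N^{-1}\tr MM'$. Subtracting the equations \eqref{MP} at $z$ and at $z'$ gives
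\begin{equation}\label{theta}
(m-m')\,\theta=mm'(z-z').
\end{equation}

\begin{lemma}\label{lem:det}
On $\mathbf S$ we have
\[
|m|\sim|b|\sim1,\qquad\|\Pi\|\lesssim1,\qquad y\lesssim h\lesssim1,\qquad\im m+\|\im\Pi\|\lesssim h,\qquad|\partial_zm|\lesssim y^{-2/3}.
\]
In particular, $m$ is $1/3$-H\"older continuous on $\mathbf S$, uniformly in $N$. If $z,z'$ lie in $\mathbf S$ or in its reflection in the real axis, then $|1-\theta|\le1-c\min(|y|,|y'|)$.
\end{lemma}

\begin{proof}
Taking $z'=\bar z$ in \eqref{theta} gives $N^{-1}\|M\|_{\HS}^2=1-|m|^2y/\im m<1$. Since $1+zm=N^{-1}\tr M$, we get $|m|\lesssim1$. Assumption \ref{ass}(iii) and \eqref{MP} give $|m|^{-1}+\|\Pi\|+h\lesssim1$. The bound on $1-\theta$ now follows from the Cauchy--Schwarz inequality.

By \eqref{bg}, $\im\Pi=\Pi^*(y+|b|^2h\Sigma)\Pi$. As $\|\Pi^{-1}\|\lesssim1$ and $\tr\Sigma\gtrsim N$, this gives $h\gtrsim y$, and then $\|\im\Pi\|\lesssim h$. Also $\im m=-\im(b/z)\lesssim h+y\lesssim h$.

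The last step is a standard argument; compare \cite{AEK}. By \eqref{theta} we have $\partial_zm=m^2/\theta(z,z)$, and
\[
\re\theta(z,z)=\theta(z,\bar z)+2N^{-1}\tr(\im M)^2\gtrsim(\im m)^2 .
\]
So $|\partial_zm|\lesssim(\im m)^{-2}$. Every Stieltjes transform also satisfies $|\partial_zm|\le\im m/y$. Together these give $|\partial_zm|^3\lesssim y^{-2}$. H\"older continuity follows by integrating from $z$ to $z'$ along a path that rises by $|z-z'|$.
\end{proof}

\subsection{Truncation}
We take $c_1=1$ in the global regime, and we fix $\epsilon=c_1/4$. The following truncation preserves the first two moments exactly.

\begin{lemma}\label{lem:trunc}
Let $q=N^{-\phi}$, with a sufficiently small constant $0<\phi\le\epsilon/4$. On an extension of the probability space there is a matrix $\wt X$ that satisfies Assumption \ref{ass}(i) with a larger $C_0$, such that $|\wt x_{ij}|\le q^2$ and $\PP(\wt X\neq X)\to0$. Its cumulants $\kappa_4(i,j)$ differ from those of $X$ by $o(1)$, uniformly in $i,j$.
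\end{lemma}

\begin{proof}
Let $p=4+c_0$, $a=q^2/2$ and $\pi_N=C_0(\sqrt Na)^{-p}$. Then $N^2\pi_N\to0$ if $\phi$ is small. Treat each entry $x$ independently of the others. By Markov's inequality we can choose, using auxiliary randomness, an event $\mathcal A\supset\{|x|>a\}$ of probability $\pi_N$. Let $\mu$ and $\sigma^2$ be the mean and variance of $x$ given $\mathcal A$. Then
\[
\mu^2+\sigma^2\le(\E|x|^p/\pi_N)^{2/p}\le a^2 .
\]
Set $\wt x=x$ off $\mathcal A$, and $\wt x=\mu\pm\sigma$ on $\mathcal A$ with an independent fair sign. The first two moments are unchanged, $|\wt x|\le2a$, and $\E|\wt x|^p\lesssim N^{-p/2}$. By H\"older's inequality, the fourth moment changes by $O(N^{-2}\pi_N^{1-4/p})$.
\end{proof}

Since $\sum_l|\psi_l|\lesssim1$, passing to $\wt X$ changes $\alpha$ and $\wh\alpha$ by $o(1)$. \emph{From now on we assume that $|x_{ij}|\le q^2$.}

\subsection{Martingales and quadratic forms}
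We use two results from \cite[Theorem 2.12 and Corollary 3.1]{HH}. Let $(d_j)$ be martingale differences. The Burkholder--Rosenthal inequality states that for $p\ge2$,
\begin{equation}\label{BR}
\E\Big|\sum_jd_j\Big|^p\le C_p\,\E\Big(\sum_j\E_{j-1}|d_j|^2\Big)^{p/2}+C_p\sum_j\E|d_j|^p .
\end{equation}
The martingale CLT states that $\sum_jd_j\Rightarrow\mathcal N(0,\sigma^2)$ if the $d_j$ are real, $\sum_j\E_{j-1}d_j^2$ converges in probability to a constant $\sigma^2\ge0$, and $\sum_j\E|d_j|^p\to0$ for some $p>2$.

Suppose that there are $O(N)$ differences, each bounded by $N^C$, and let $a\ge N^{-C}$. Applying \eqref{BR} with large $p$ gives
\begin{equation}\label{mart}
\max_j|d_j|\prec a\quad\text{and}\quad\sum_j\E_{j-1}|d_j|^2\prec a^2\qquad\Longrightarrow\qquad\sum_jd_j\prec a .
\end{equation}

For a complex matrix $W$, put $\Delta_k(W)=\bx_k^\top W\bx_k-N^{-1}\tr W$.

\begin{lemma}\label{lem:quad}
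Let $A=A^\top$, $W$ and $\bw$ be deterministic. Then
\begin{equation}\label{cov}
\E\Delta_k(A)\Delta_k(W)=\frac1{N^2}\Big(2\tr AW+\sum_l\kappa_4(l,k)A_{ll}W_{ll}\Big).
\end{equation}
Moreover, for $2\le p\le4+c_0$,
\[
|\E\Delta_k(A)\Delta_k(W)|\lesssim\frac{\|A\|\|W\|_{\rm tr}}{N^2},\qquad
\E|\Delta_k(W)|^2\lesssim\frac{\|W\|_{\HS}^2}{N^2},\qquad
\E|\bx_k^\top\bw|^p\lesssim\frac{\|\bw\|^p}{N^{p/2}} .
\]
If $\bw$ and all columns of $A$ have entries $O(1)$ and squared norm $O(q^4N)$, then $|\bx_k^\top\bw|+|\Delta_k(A)|\prec q^2$.
\end{lemma}

\begin{proof}
Expanding the product gives \eqref{cov}, and the next two bounds follow from it. The third bound follows from \eqref{BR}. For the last claim, \eqref{mart} gives $\bx_k^\top\bw\prec q^2$, and likewise $t_i:=\sum_{l<i}A_{il}x_{lk}\prec q^2$. Now
\[
\Delta_k(A)=\sum_i\big[A_{ii}(x_{ik}^2-N^{-1})+2x_{ik}t_i\big]
\]
is a sum of martingale differences of size $O_\prec(q^4)$ and conditional variance $O_\prec(q^4/N)$. So \eqref{mart} applies again.
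\end{proof}

\section{Overview of the proof}\label{sec:overview}

In passing from $R_{k-1}$ to $R_k$, we remove $b\Sigma/N$ and add $T\bx_k\bx_k^\top T$. To first order, the removal increases $\bv^\top R\bv$ by $b\,\bw^\top\bw/N$, where $\bw\approx TR_{k-1}\bv$. The addition decreases it by $b_k(\bx_k^\top\bw)^2$, where $b_k^{-1}\approx1+N^{-1}\tr\Sigma R_{k-1}$. As long as the normalized trace stays near $g$, we have $b_k\approx b$ by \eqref{bg}, and the two effects cancel on average. Hence
\[
\bv^\top(R-\Pi)\bv\approx-b\sum_k\Delta_k(\bw_k\bw_k^\top),
\]
and the right side is a martingale. The same computation for the trace shows that it does stay near $g$. A stopping time makes this rigorous (Proposition \ref{prop:flow}).

By \eqref{cov}, the conditional covariance of the martingale is governed by $\bv^\top R_k\Sigma R_k'\bv'$. We determine this quantity by comparing two expressions for the product with the random part of \eqref{flow0} in place of $\Sigma$. One comes from the resolvent identity, the other from removing a single column. The martingale CLT then gives the CLT for resolvents. Finally, the $L^2$ bound from Proposition \ref{prop:flow} lets us replace a Lipschitz function by its Poisson integral, which is an average of resolvents.

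\section{CLT for resolvents}\label{sec:res}

\subsection{The interpolation}
Fix $z$ in the domain $\mathbf D=\{z\in\mathbf S:\ Nyh\ge N^\epsilon\}$. With $s_k=1-k/N$ and $Q_k=\sum_{j\le k}T\bx_j\bx_j^\top T$, define
\[
R_k=(Q_k+s_kb\Sigma-z)^{-1},\qquad S_k=(Q_{k-1}+s_kb\Sigma-z)^{-1},\qquad A_k=TS_kT .
\]
These matrices are complex symmetric, $R_0=\Pi$ and $R_N=R$. The matrix $S_k$ depends only on $\bx_1,\dots,\bx_{k-1}$. Our control parameters are
\[
\ell_k=\tau Ny+(N-k)|b|^2h,\qquad\Psi_k=\sqrt{h/\ell_k}.
\]
We have $N^\epsilon\lesssim h\ell_k\lesssim\ell_k\lesssim N$ and $\ell_{k-1}-\ell_k=|b|^2h=o(\ell_k)$. Comparison with an integral gives, for fixed $p>1$,
\begin{equation}\label{sum}
\sum_{j=1}^k\frac{|b|^2h}{\ell_j^{\,p}}\le\frac{1+o(1)}{p-1}\,\ell_k^{1-p}.
\end{equation}
For $G\in\{R_k,S_k\}$, \eqref{bg} gives $\im G=G^*(y+s_k|b|^2h\Sigma)G\ge(\ell_k/N)\,G^*\Sigma G$. This yields the Ward inequalities
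\begin{equation}\label{ward}
\|TG\bu\|^2\le\frac N{\ell_k}\im\bu^\top G\bu\quad(\bu\in\R^n),\qquad\|TGT\|\le\frac N{\ell_k}.
\end{equation}

Let $\xi_k=\bx_k^\top A_k\bx_k-g$ and $b_k=(1+g+\xi_k)^{-1}$. The resolvent identity and the Sherman--Morrison formula give
\begin{equation}\label{step}
S_k=R_{k-1}+\frac bNS_k\Sigma R_{k-1},\qquad R_k=S_k-b_kS_kT\bx_k\bx_k^\top TS_k .
\end{equation}
Note that $\|G\|\le y^{-1}\le N$ and $b_k=1-\bx_k^\top TR_kT\bx_k$. So all random variables formed from these quantities are bounded by a power of $N$. We may therefore discard events of probability $O(N^{-D})$ from expectations, and we do so without comment.

For real vectors $\bu,\wt\bu$, put $\bw_k=TS_k\bu$ and $\wt\bw_k=TS_k\wt\bu$. By \eqref{step} we have $TS_k=(1+bA_k/N)TR_{k-1}$, where $\|bA_k/N\|\lesssim\ell_k^{-1}$. Hence
\begin{equation}\label{half}
\|\bw_k\|=(1+o(1))\|TR_{k-1}\bu\|,\qquad
\bu^\top(S_k-R_{k-1})\wt\bu=\frac bN\bw_k^\top\wt\bw_k+O\Big(\frac{\|\bw_k\|\|\wt\bw_k\|}{N\ell_k}\Big).
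\end{equation}
We follow two kinds of observables $J_k$, each with an associated matrix $W_k$ and size $r_k$:
\begin{align*}
&\text{entries:}&&J_k=\bu^\top R_k\wt\bu,&&W_k=\bw_k\wt\bw_k^\top,&&r_k=\|\bw_k\|\|\wt\bw_k\|/N;\\
&\text{trace:}&&J_k=N^{-1}\tr\Sigma R_k,&&W_k=A_k^2/N,&&r_k=\|A_k\|_{\HS}^2/N^2 .
\end{align*}
The second line is obtained from the first by summing over $\bu=\wt\bu=T\be_l$ and dividing by $N$. In both cases $\|W_k\|_{\rm tr}\le Nr_k$, and \eqref{step} and \eqref{half} give
\begin{equation}\label{incr}
J_k-J_{k-1}=-b\Delta_k(W_k)+\cE_k,\qquad\cE_k=(b-b_k)\,\bx_k^\top W_k\bx_k+O(r_k/\ell_k).
\end{equation}

\begin{proposition}\label{prop:flow}
Let $\cU=\{\bv_1,\dots,\bv_L,T\be_1,\dots,T\be_n\}$. The following hold uniformly in $z\in\mathbf D$.
\begin{itemize}
\item[(a)] W.h.p., for all $k$ and all $\bu,\wt\bu\in\cU$,
\[
|\bu^\top(R_k-\Pi)\wt\bu|+|\bu^\top(S_k-\Pi)\wt\bu|+|\xi_k|+|b_k-b|+|\bx_k^\top\bw_k|\lesssim q .
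\]
\item[(b)] For $\bu\in\cU$,
\[
\|\bu^\top(R-\Pi)\bu\|_2\lesssim\sqrt{\frac h{Ny}},\qquad
\Big\|\bu^\top(R-\Pi)\bu+b\sum_{k=1}^N\Delta_k(\bw_k\bw_k^\top)\Big\|_2\lesssim q\sqrt{\frac h{Ny}} .
\]
\end{itemize}
\end{proposition}

\begin{proof}
Put $\vartheta_k=N^{\epsilon/4}\ell_k^{-1-\epsilon/8}$. Since $h\ell_k\gtrsim N^\epsilon\ge q^{-4}$, we have
\begin{equation}\label{sizes}
N^{\epsilon/8}\ell_k^{-1}\lesssim\vartheta_k\lesssim q\Psi_k,\qquad\Psi_k\lesssim q^2h,\qquad\ell_k^{-1}\lesssim q^4 .
\end{equation}
Let $k_*$ be the first $k$ at which one of the bounds
\begin{equation}\label{stop}
|N^{-1}\tr\Sigma R_k-g|\le\vartheta_k,\qquad\max_{\bu,\wt\bu\in\cU}|\bu^\top(R_k-\Pi)\wt\bu|\le q
\end{equation}
fails, with $k_*=\infty$ if there is no such $k$. Both bounds hold at $k=0$.

\smallskip
\emph{Step 1: a single increment.} Condition on $\bx_1,\dots,\bx_{k-1}$ and suppose that $k\le k_*$. By \eqref{half} and \eqref{ward},
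\begin{equation}\label{wk}
\|\bw_k\|^2\le(1+o(1))\frac N{\ell_k}\im\bu^\top R_{k-1}\bu .
\end{equation}
By \eqref{stop} at time $k-1$, it follows that $r_k\lesssim\ell_k^{-1}$ for entries, and $r_k\le(1+o(1))\Psi_k^2$ for the trace. Using \eqref{half} again, we get $\bu^\top(S_k-\Pi)\wt\bu=O(q)$, and $e_k:=N^{-1}\tr A_k-g$ satisfies
\[
|e_k|\le\vartheta_{k-1}+O(\Psi_k^2)=(1+o(1))\vartheta_k .
\]
Thus the vectors $\bw_k$, which include the columns of $A_k$, have entries $O(1)$ and squared norm $O(q^4N)$. Since $\xi_k=\Delta_k(A_k)+e_k$, Lemma \ref{lem:quad} gives
\begin{equation}\label{xi}
\E_{k-1}|\xi_k|^2\lesssim\Psi_k^2,\qquad\text{and}\qquad|\xi_k|+|\bx_k^\top\bw_k|\le q\ \text{ w.h.p.}
\end{equation}
In particular $b-b_k=b^2\xi_k+O(|\xi_k|^2)$ w.h.p. Moreover,
\[
\E_{k-1}\big[\xi_k\,\bx_k^\top W_k\bx_k\big]=e_kN^{-1}\tr W_k+\E_{k-1}\Delta_k(A_k)\Delta_k(W_k),
\]
and the last term is $O(r_k/\ell_k)$ by Lemma \ref{lem:quad} and \eqref{ward}. Therefore
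\begin{equation}\label{drift}
|\E_{k-1}\cE_k|\le|b|^2|e_k|r_k+O\Big(\frac{r_k}{\ell_k}+\E_{k-1}\big[|\xi_k|^2|\bx_k^\top W_k\bx_k|\big]\Big).
\end{equation}

\emph{Step 2: the trace.} By \eqref{ward} with $\bu=T\bx_k$,
\[
|\bx_k^\top W_k\bx_k|\le\|A_k\bx_k\|^2/N\le(h+|\xi_k|)/\ell_k ,
\]
which is $O(\ell_k^{-1})$ w.h.p. Also $\|W_k\|_{\HS}\le\|A_k\|\|A_k\|_{\HS}/N\lesssim N\Psi_k/\ell_k$. So on $\{k\le k_*\}$, by \eqref{incr}, \eqref{xi} and \eqref{drift},
\[
|\E_{k-1}\cE_k|\le(1+o(1))\frac{|b|^2h\,\vartheta_k}{\ell_k},\qquad
\E_{k-1}|J_k-J_{k-1}|^2\lesssim\frac h{\ell_k^3},\qquad
|J_k-J_{k-1}|\lesssim\frac1{\ell_k}\ \text{ w.h.p.}
\]
Split $J_{k\wedge k_*}-J_0$ into its drift and its martingale part. We bound the drift by \eqref{sum} with $p=2+\epsilon/8$, and the martingale by \eqref{mart} and \eqref{sum} with $p=3$. This gives
\[
|J_{k\wedge k_*}-g|\le\frac{1+o(1)}{1+\epsilon/8}\,\vartheta_k+O_\prec(\ell_k^{-1}).
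\]
By \eqref{sizes}, the right side is smaller than $\vartheta_k$ w.h.p.

\smallskip
\emph{Step 3: the entries.} Here $\E_{k-1}|\bx_k^\top W_k\bx_k|^2\lesssim r_k^2$ by Lemma \ref{lem:quad}. In the last term of \eqref{drift}, bound one factor $|\xi_k|$ by $q$ and apply the Cauchy--Schwarz inequality. On $\{k\le k_*\}$ we obtain
\begin{equation}\label{ent}
|\E_{k-1}\cE_k|\lesssim q\Psi_kr_k,\qquad\E_{k-1}|\cE_k|^2\lesssim q^2r_k^2,\qquad\E_{k-1}|\Delta_k(W_k)|^2\lesssim r_k^2 .
\end{equation}
Also $|J_k-J_{k-1}|\lesssim q^2$ w.h.p., by \eqref{xi}. Put $\Lambda=(Nyh)^{-1/2}\le q^2$. By \eqref{sum},
\begin{equation}\label{Lam}
\sum_k\Psi_k\ell_k^{-1}\lesssim\Lambda,\qquad\sum_k\ell_k^{-2}\lesssim\Lambda^2 .
\end{equation}
As $r_k\lesssim\ell_k^{-1}$, \eqref{mart} gives $J_{k\wedge k_*}-J_0\prec q^2$.

Steps 2 and 3 and a union bound show that w.h.p.\ neither bound in \eqref{stop} fails at $k_*$. That is, $k_*=\infty$ w.h.p. Part (a) now follows from Step 1.

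\smallskip
\emph{Step 4: second moments.} Take $\wt\bu=\bu$ and put $\varphi=\max_k\|J_{k\wedge k_*}-J_0\|_2$. By \eqref{wk} and $\|\im\Pi\|\lesssim h$, we have $\|r_k\mathbf 1_{k\le k_*}\|_2\lesssim(h+\varphi)/\ell_k$. We insert this in \eqref{ent}, and use orthogonality for the martingale parts and the triangle inequality for the drift. By \eqref{Lam}, for every $k$,
\[
\Big\|\sum_{j\le k\wedge k_*}\Delta_j(W_j)\Big\|_2\lesssim\Lambda(h+\varphi),\qquad
\Big\|\sum_{j\le k\wedge k_*}\cE_j\Big\|_2\lesssim q\Lambda(h+\varphi).
\]
Thus $\varphi\lesssim\Lambda(h+\varphi)$, and so $\varphi\lesssim\Lambda h=\sqrt{h/(Ny)}$. Since $k_*=\infty$ w.h.p., this proves (b).
\end{proof}

The usual monotonicity argument extends the first bound in (b) to all of $\mathbf S$.

\begin{corollary}\label{cor:L2}
Uniformly in $z\in\mathbf S$, for $\bv\in\{\bv_1,\dots,\bv_L\}$,
\[
\|\bv^\top(R-\Pi)\bv\|_2\lesssim\sqrt{\frac h{Ny}}+\frac{N^\epsilon}{Ny}.
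\]
\end{corollary}

\begin{proof}
Let $z\notin\mathbf D$. Since $h\gtrsim y$, there is $z'=x+\ii y'\in\mathbf S$ with $y'>y$ and $Ny'h'=N^\epsilon$. For real $t$ we have $|t-z|\ge(y/y')|t-z'|$. So the Stieltjes transform $s$ of any positive measure satisfies $|s(z)-s(z')|\le(y'/y)\im s(z')$. Apply this to $\bv^\top R\bv$ and to $\bv^\top\Pi\bv$. At $z'$ we have $\|\im\Pi\|\lesssim h'$, and $\|\bv^\top(R-\Pi)\bv\|_2\lesssim h'$ by Proposition \ref{prop:flow}(b). The resulting bound at $z$ is $O(y'h'/y)=O(N^\epsilon/(Ny))$.
\end{proof}

\subsection{The product of two resolvents}
Let $(\eta,E)$ be in the global or the local regime. Fix a compact set $\cK\subset\C\setminus\R$ that is symmetric under conjugation; in the global regime we require $\re\zeta>0$ on $\cK$. Choose $\omega$ so that $\mathbf S$ contains the upper half of $E+\eta\cK$. By Harnack's inequality, the values of $h$ on that half are comparable to a single number $h_0$. The results above extend to the lower half by conjugation.

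In this subsection we assume that $h_0\gtrsim1$. Then the upper half of $E+\eta\cK$ lies in $\mathbf D$, and $\ell_k\sim N(s_k+\eta)$. For $z,z'\in E+\eta\cK$ and $\bv,\bv'\in\{\bv_1,\dots,\bv_L\}$, put
\[
\bw_k=TS_k\bv,\qquad\bw_k'=TS_k'\bv',\qquad P=\bv^\top\Pi\Sigma\Pi'\bv',\qquad\lambda_k=s_k+(1-s_k)\theta .
\]
Lemma \ref{lem:det} gives $|\lambda_k|\ge1-(1-s_k)|1-\theta|\ge s_k+c(1-s_k)\eta$. Since also $|\theta-\lambda_k|\le s_k$, we have
\begin{equation}\label{lam}
|\lambda_k|\gtrsim s_k+\eta,\qquad|\lambda_k|\ge|\theta|/2>0 .
\end{equation}

\begin{lemma}\label{lem:two}
Uniformly in $k$, $z$ and $z'$, we have $\|\bw_k^\top\bw_k'-P/\lambda_k\|_2\lesssim\sqrt q/\eta$.
\end{lemma}

\begin{proof}
The quantity to be bounded is analytic in $z'$. If $|z-z'|\le c\eta$, we write it as its mean over the circle of radius $2c\eta$ around $z'$. After enlarging $\cK$ slightly, we may therefore assume that $|z-z'|\gtrsim\eta$. Put
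\[
V=\bv^\top R_k\Sigma R_k'\bv',\qquad U=V-P/\lambda_k,\qquad H=\bv^\top R_kQ_kR_k'\bv' .
\]
By \eqref{ward}, Proposition \ref{prop:flow}(a) and \eqref{lam}, $|U|\lesssim\eta^{-1}$ w.h.p. We compute $H$ in two ways.

First, $zz'(m-m')=(z-z')bb'/\theta$ by \eqref{theta}, so the resolvent identity gives
\[
\frac{zR_k-z'R_k'}{z-z'}=R_k\Big(Q_k+s_k\frac{bb'}\theta\Sigma\Big)R_k' .
\]
Subtract the same identity for $k=0$ and apply Proposition \ref{prop:flow}(a). We find that w.h.p.
\begin{equation}\label{H1}
H-(1-s_k)bb'V=-bb'\frac{\lambda_k}\theta\,U+O(q/\eta).
\end{equation}

Second, fix $j\le k$ and exchange the columns $j$ and $k$. This leaves $R_k$ unchanged. Denote the new $\bw_k$, $A_k$, $b_k$ by $\bw_{(j)}$, $A_{(j)}$, $b_{(j)}$. The first two are independent of $\bx_j$. By \eqref{step},
\[
TR_k\bv=\bw_{(j)}-b_{(j)}(\bx_j^\top\bw_{(j)})A_{(j)}\bx_j,\qquad\bx_j^\top TR_k\bv=b_{(j)}\,\bx_j^\top\bw_{(j)} .
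\]
Proposition \ref{prop:flow}(a) applies to the permuted matrix. Together with \eqref{ward}, it gives w.h.p.
\[
|b_{(j)}-b|+|\bx_j^\top\bw_{(j)}|\lesssim q,\qquad\|\bw_{(j)}\|+\|A_{(j)}\bx_j\|\lesssim\eta^{-1/2}.
\]
The same holds for the primed quantities. Hence $V_j:=\bw_{(j)}^\top\bw_{(j)}'$ satisfies $V_j=V+O(q/\eta)$ w.h.p., and
\[
H=\sum_{j\le k}b_{(j)}b_{(j)}'\,(\bx_j^\top\bw_{(j)})(\bx_j^\top\bw_{(j)}').
\]
Multiply by $\overline U$ and take expectations. In the $j$-th term, replace $b_{(j)}b_{(j)}'$ by $bb'$ and $U$ by $V_j-P/\lambda_k$. This costs $O(q/(N\eta^2))$, because $\E|\bx_j^\top\bw_{(j)}||\bx_j^\top\bw_{(j)}'|\lesssim(N\eta)^{-1}$. Integrating out $\bx_j$ now turns the product of the two linear forms into $V_j/N$. We then replace $V_j$ by $V$, at the same cost. Summing over $j\le k$ gives
\begin{equation}\label{H2}
\E\big[\big(H-(1-s_k)bb'V\big)\overline U\,\big]=O(q/\eta^2).
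\end{equation}
By \eqref{H1}, \eqref{H2} and $|\lambda_k/\theta|\ge1/2$, we get $\E|U|^2\lesssim q/\eta^2$. Finally, $\bw_k^\top\bw_k'=V_k=V+O(q/\eta)$ w.h.p.
\end{proof}

\subsection{The martingale CLT}
From now on we abbreviate $\cY=\cY_{\eta,E}$, and we no longer assume that $h_0\gtrsim1$.

\begin{proposition}\label{prop:clt}
Let $\nu_1,\dots,\nu_L$ be fixed finite complex measures on $\cK$. In both regimes, the vector $\big(\int\cY(\bv_i,\zeta)\,\nu_i(\dd\zeta)\big)_{i\le L}$ is asymptotically normal with bilinear covariance
\[
\iint\eta\,\gamma_{ij}(E+\eta\zeta,E+\eta\zeta')\,\nu_i(\dd\zeta)\,\nu_j(\dd\zeta').
\]
\end{proposition}

\begin{proof}
The Cauchy--Schwarz inequality gives
\[
\Big|\frac{m-m'}{z-z'}\Big|^2\le\frac{\im m\,\im m'}{yy'} .
\]
Hence $\eta|\gamma|\lesssim\eta+h_0\lesssim h_0$. Passing to subsequences, we may assume that the covariances converge, and that either $h_0\to0$ or $h_0\gtrsim1$. In the first case the covariances tend to zero, and $\|\cY\|_2\lesssim\sqrt{h_0}+N^{-\epsilon}\to0$ by Corollary \ref{cor:L2}. This proves the claim in that case.

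Now let $h_0\gtrsim1$. By Proposition \ref{prop:flow}(b), uniformly in $\zeta\in\cK$,
\[
\Big\|\cY(\bv,\zeta)-\sum_{k=1}^ND_k\Big\|_2\lesssim q,\qquad D_k=-b\sqrt{N\eta}\,\Delta_k(\bw_k\bw_k^\top).
\]
The $D_k$ are martingale differences. For $p=2+c_0/2$, Lemma \ref{lem:quad} and \eqref{sum} give
\begin{equation}\label{lyap}
\sum_k\E|D_k|^p\lesssim(N\eta)^{p/2}\sum_k\ell_k^{-p}\lesssim(N\eta)^{1-p/2}\to0 .
\end{equation}
By \eqref{cov},
\begin{equation}\label{qv}
\sum_k\E_{k-1}D_kD_k'=\frac{2\eta bb'}N\sum_k(\bw_k^\top\bw_k')^2+\frac{\eta bb'}N\sum_{k,l}\kappa_4(l,k)\,\bw_k(l)^2\bw_k'(l)^2 .
\end{equation}

Consider the first sum. Both $\bw_k^\top\bw_k'$ and $P/\lambda_k$ are $O((s_k+\eta)^{-1})$ w.h.p. By Lemma \ref{lem:two}, replacing one by the other changes \eqref{qv} by $O(\sqrt q\log N)$ in $L^1$. The bound $|1-t+t\theta|\gtrsim1-t+\eta$, proved as in \eqref{lam}, gives
\[
\frac1N\sum_k\frac1{\lambda_k^2}=\int_0^1\frac{\dd t}{(1-t+t\theta)^2}+O\Big(\frac1{N\eta^2}\Big)=\frac1\theta+O\Big(\frac1{N\eta^2}\Big).
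\]
By \eqref{theta}, $2bb'P^2/\theta=\wh\beta(z,z')$. So the first sum equals $\eta\wh\beta+o(1)$ in $L^1$.

For the second sum, let $\bp=T\Pi\bv$. By Proposition \ref{prop:flow}(a), $\max_l|\bw_k(l)-\bp(l)|\lesssim q$ w.h.p. Hence w.h.p.
\[
\sum_l\big|\bw_k(l)^2\bw_k'(l)^2-\bp(l)^2\bp'(l)^2\big|\lesssim q\big(\|\bw_k\|^2+\|\bw_k'\|^2+1\big)\lesssim q/\eta .
\]
Since $b\,\bp(l)^2=-\psi_l$, the second sum equals $\eta\wh\alpha+O(q)$.

Thus \eqref{qv} equals $\eta\gamma(z,z')+o(1)$ in $L^1$, uniformly in $z,z'$. By Minkowski's inequality, this estimate and \eqref{lyap} can be integrated against the $\nu_i$ and their conjugates. The martingale CLT then applies to every real linear combination of the real and imaginary parts.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:res}(a),(b)]
Take point masses in Proposition \ref{prop:clt}. This gives (a). In the local regime, $\eta\wh\alpha\to0$. If $\zeta_i,\zeta_j$ lie in the same half-plane, then $\eta|\wh\beta|\lesssim\eta^{1/3}$ by Lemma \ref{lem:det}. If $\im\zeta_i>0>\im\zeta_j$, then $\eta\wh\beta=2\Phi/(\zeta_i-\zeta_j)$ with $\Phi=2\pi\ii\,\chi(E)+O(\eta^{1/3})$.
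\end{proof}

\section{CLT for general functions}\label{sec:f}

\begin{proof}[Proof of Theorems \ref{thm:global} and \ref{thm:local}]
Fix $\bv=\bv_i$ and $f=f_i$, and write $Z=Z_{\eta,E}(\bv,f)$. Let $\mu$ be the image of $\sqrt{N/\eta}\,(F_\bv-F_{c,\bv})$ under $x\mapsto(x-E)/\eta$. Then $Z=\int f\,\dd\mu$, the total variation of $\mu$ is at most $2N$, and its Stieltjes transform is $\cY(\zeta)=\cY(\bv,\zeta)$. Let $\mathcal P_y(u)=\pi^{-1}y/(u^2+y^2)$ be the Poisson kernel, and set
\[
Z^y=\int(f*\mathcal P_y)\,\dd\mu=\frac1\pi\int f(x)\im\cY(x+\ii y)\,\dd x .
\]

\emph{Smoothing.} The Cauchy--Riemann equations and an integration by parts give
\[
\partial_yZ^y=-\frac1\pi\int\partial_xf(x)\re\cY(x+\ii y)\,\dd x .
\]
By Corollary \ref{cor:L2} and $N\eta\ge N^{4\epsilon}$, we have
\begin{equation}\label{YL2}
\|\cY(x+\ii y)\|_2\lesssim y^{-1/2}+N^{-\epsilon}y^{-1}\qquad(x\in\supp f,\ 0<y\le1).
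\end{equation}
As $f$ is bounded and Lipschitz, $\sup|f-f*\mathcal P_y|\lesssim\sqrt y$. So $|Z-Z^y|\lesssim N^{-1}$ at $y=N^{-4}$. Integrating $\partial_yZ^y$ from $N^{-4}$ to a fixed $\delta\in(0,1]$, we get
\begin{equation}\label{smooth}
\|Z-Z^\delta\|_2\lesssim\sqrt\delta\,\|\partial_xf\|_{L^1}+o(1).
\end{equation}
By Proposition \ref{prop:clt}, the vector $(Z^\delta_i)_{i\le L}$ is asymptotically normal with covariance
\[
\mathcal C_{ij}^\delta=\frac1{\pi^2}\iint f_i(x)f_j(x')\,\frac\eta2\re\big[\gamma_{ij}(z,\bar z')-\gamma_{ij}(z,z')\big]\,\dd x\,\dd x',
\]
where $z=E+\eta(x+\ii\delta)$ and $z'=E+\eta(x'+\ii\delta)$. It remains to find the limit of $\mathcal C^\delta$ as $\delta\to0$, uniformly in $N$.

\smallskip
\emph{The covariance.} Write $u=x-x'$. Then $\frac\eta2\re[\gamma(z,\bar z')-\gamma(z,z')]$ equals
\begin{equation}\label{three}
\eta\sum_l\kappa_l\im\psi_l\im\psi_l'
+\re\Big[\frac{\Phi(z,\bar z')-\Phi(z,\bar z)}{u+2\ii\delta}-\frac{\Phi(z,z')}u\Big]
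+\re\frac{\Phi(z,\bar z)}{u+2\ii\delta}.
\end{equation}
By Lemma \ref{lem:det}, $\Phi$ and $(\psi_l)_l\in\ell^1$ are bounded and $1/3$-H\"older in each variable on each half-plane, uniformly in $N$. Moreover $\Phi(z,z)=0$, and $\Phi(z,\bar z)=2\pi\ii\,\chi(E+\eta x)+O(\delta^{1/3})$ is purely imaginary. In particular $|\beta(x,x')|\lesssim|x-x'|^{1/3}$.

Now let $\delta\to0$. The first term of \eqref{three} tends uniformly to $\eta\,\alpha(E+\eta x,E+\eta x')$. The second is $O(|u|^{-2/3})$, and tends to $\beta(E+\eta x,E+\eta x')/u$ uniformly on $|u|\ge c$, for each $c>0$. The third equals $(2\pi^2\chi(E+\eta x)+O(\delta^{1/3}))\,\mathcal P_{2\delta}(u)$. Therefore, uniformly in $N$, $\mathcal C^\delta_{ij}$ tends to
\begin{align*}
\mathcal C_{ij}={}&\frac1{\pi^2}\iint f_i(x)f_j(x')\Big[\eta\,\alpha_{ij}(E+\eta x,E+\eta x')+\frac{\beta_{ij}(E+\eta x,E+\eta x')}{x-x'}\Big]\dd x\,\dd x'\\
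&+2\int f_i(x)f_j(x)\chi_{ij}(E+\eta x)\,\dd x .
\end{align*}
Letting $N\to\infty$ and then $\delta\to0$ in \eqref{smooth}, we conclude that $(Z_{\eta,E}(\bv_i,f_i))_i$ is asymptotically normal with covariance $\mathcal C$. For $(\eta,E)=(1,0)$ this is Theorem \ref{thm:global}. In the local regime the double integral is $O(\eta^{1/3})$, and $\chi(E+\eta x)=\chi(E)+O(\eta^{1/3})$. This gives Theorem \ref{thm:local}.
\end{proof}

\begin{remark}
The test functions of \cite{Yang} have compact support, but their definition also includes the bound $|f|+|\partial_xf|\lesssim(1+|x|)^{-1-c}$. Both theorems extend to Lipschitz functions with this decay that vanish to the left of some positive number. Indeed, $\E\|X\|\lesssim1$ under a fourth moment bound \cite{Lat}. So outside an event of arbitrarily small probability, $F_\bv$ and $F_{c,\bv}$ are supported in a fixed bounded interval. We may then multiply $f$ by a fixed smooth cutoff in the variable $E+\eta x$. After this, \eqref{YL2} and \eqref{smooth} hold with uniform constants, and for $\delta=1$ they give $\|Z\|_2\lesssim\|f\|_{L^1}+\|\partial_xf\|_{L^1}+o(1)$. Hence the tail of $f$ beyond a large number $K$ contributes $O(K^{-c})+o(1)$, and we let $K\to\infty$.
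\end{remark}

\section{Resolvents outside the spectrum}\label{sec:out}

Part (c) of Theorem \ref{thm:res} allows arbitrarily small $\eta$, so we need to know that $Q$ has no eigenvalue near $E$. Let $r=\min(\tau,E)/4$, and let $\Omega$ be the event that $[E-2r,E+2r]$ contains no eigenvalue of $Q$. We quote two results.

First, if $X$ is Gaussian and $\Sigma$ is regular, then w.h.p.\ all eigenvalues of $Q$ above any fixed positive level lie within $o(1)$ of $\supp\rho$. This is contained in the rigidity theorem \cite[Theorem 3.12]{KY}.

Second, let $\mathcal H$ be a sum of independent centered self-adjoint $d\times d$ matrices of norm at most $a$. Put $\sigma^2=\|\E\mathcal H^2\|$ and $\sigma_*^2=\sup\E|\bu^*\mathcal H\wt\bu|^2$, where the supremum is over unit vectors. By \cite[Theorem 2.6]{BvH}, with probability at least $1-de^{-t}$, the spectrum of $\mathcal H$ is within Hausdorff distance
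\[
C\big(\sigma_*t^{1/2}+a^{1/3}\sigma^{2/3}t^{2/3}+at\big)
\]
of the spectrum of a centered Gaussian matrix with the same covariance.

Apply the second result to $\mathcal H=\big(\begin{smallmatrix}0&TX\\X^\top T&0\end{smallmatrix}\big)$, with one summand for each entry of $X$. Here $a\lesssim q^2$, $\sigma\lesssim1$ and $\sigma_*\lesssim N^{-1/2}$. With $t=(\log N)^2$, the two results give $\PP(\Omega)\to1$.

\begin{proof}[Proof of Theorem \ref{thm:res}(c)]
Let $Y(z)=\cY_{1,0}(\bv_i,z)$, so that $\eta^{-1/2}\cY_{\eta,E}(\bv_i,\zeta)=Y(E+\eta\zeta)$. Let $\Gamma$ be the circle $|z-E|=r$. On $\Omega$, the function $Y$ is analytic in $|z-E|<2r$ and is $O(\sqrt N)$ on $\Gamma$. We use this bound for $|y|\le N^{-1}$ and Corollary \ref{cor:L2} for $|y|>N^{-1}$. For fixed $\delta>0$, this gives
\[
\int_{\Gamma\cap\{|y|\le\delta\}}\|\mathbf 1_\Omega Y(z)\|_2\,|\dd z|\lesssim\sqrt\delta+o(1).
\]
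Taking $\delta=r$ and using Cauchy's formula, we see that $Y(E+\eta\zeta)-Y(E)\to0$ in probability.

On $\Omega$, the value $Y(E)$ is real and equals the mean of $Y$ over $\Gamma$. Deleting the arcs $|y|\le\delta$ from this mean changes it by $O(\sqrt\delta)+o(1)$ in $L^2$. Proposition \ref{prop:clt}, in the global regime, applies to the remaining integrals for $i\le L$. The kernel $\gamma_{ij}$ is analytic and uniformly bounded in a neighborhood of the closed bidisc $|z-E|,|z'-E|\le r$. So by the mean value property, the resulting covariance is $\gamma_{ij}(E,E)+O(\delta)$. Let $N\to\infty$ and then $\delta\to0$.
\end{proof}

\end{document}
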